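# A short proof for the non-Noetherian factorial domains of Heinzer, Rotthaus and Wiegand

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $m\ge1$, Heinzer, Rotthaus and Wiegand constructed a three-dimensional local UFD with a two-generated maximal ideal and exactly $m$ primes of height two. These are its only primes that are not finitely generated. We give a short, elementary proof of their full theorem, under a weaker hypothesis, by computing the ring modulo each prime element of the base ring. We also reprove their four-dimensional theorem and answer their question about it: that ring has exactly one prime ideal that is not finitely generated.

## 1. Statements and background

### The construction

Let $k$ be a field, $x$ a variable, and $\mathbf y$ a finite, possibly empty, list of further variables. Put
$$R=k[x,\mathbf y]_{(x,\mathbf y)},\qquad R^*=k[\mathbf y]_{(\mathbf y)}[[x]].$$
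Thus $R^*$ is the $x$-adic completion of $R$. Let $\mathfrak m$ be the maximal ideal of $R$ and $K$ its fraction field.

For $\tau=\sum_{i\ge1}c_ix^i\in xk[[x]]$, put $\tau_n=\sum_{i>n}c_ix^{i-n}$. Then $\tau_n=x\tau_{n+1}+c_{n+1}x$. If $g$ is given as an $R$-linear combination of such series, define $g_n$ by replacing each series $\tau$ with $\tau_n$. Then
$$g_n\in x^Ng_{n+N}+xR\qquad(n\ge0,\ N\ge1).\tag{1.1}$$

For a finite tuple $g$ of such elements, algebraically independent over $K$, define
$$R\langle g\rangle=\bigcup_{n\ge0}R[g_n]_{(\mathfrak m,\,g_n)}\subseteq R^*.$$
Each $R[g_n]$ is a polynomial ring over $R$. Series in $k[[x]]$ that are algebraically independent over $k(x)$ remain so over $K$, as one sees by comparing coefficients of monomials in $\mathbf y$.

### The main theorem

**Theorem A.** Let $R=k[x,y]_{(x,y)}$, and let $\tau\in xk[[x]]$ be transcendental over $k(x)$. Let $p\in\mathfrak m\setminus xR$, and let $p_1,\dots,p_m$ be its distinct prime factors, up to units. Put
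$$f=p\tau,\qquad B=R\langle f\rangle,\qquad A=R^*\cap K(\tau),\qquad Q_i=p_iR^*\cap B.$$

1. $B$ is a three-dimensional non-Noetherian local UFD with maximal ideal $\mathfrak n=(x,y)B$ and $\mathfrak n$-adic completion $k[[x,y]]$.
2. $B[1/x]$ and $B_P$, for each nonmaximal prime $P$, are regular Noetherian UFDs. The ring $B/xB$ is a DVR.
3. $A=R\langle\tau\rangle$ is a two-dimensional regular local ring with maximal ideal $(x,y)A$. It is excellent if $\operatorname{char}k=0$. It is not excellent if $k$ is perfect of positive characteristic.
4. $(x,y)A$ is the only prime of $A$ lying over $\mathfrak n$.
5. $B$ has exactly $m$ primes of height two, namely $Q_1,\dots,Q_m$.
6. The $Q_i$ are exactly the primes of $B$ that are not finitely generated.
7. $B$ has saturated chains of primes from $0$ to $\mathfrak n$ of lengths two and three, so it is not catenary.

The choice $p=\prod_{i=1}^m(y-x^i)$ realizes every $m\ge1$.

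### Previous results

David constructed three-dimensional non-Noetherian UFDs [D1, D2]. Daigle, Freudenburg and Nagamine [DFN] gave a simpler proof for an example similar to one of his. Those papers concern different rings.

The examples with a prescribed number of height-two primes are due to Heinzer, Rotthaus and Wiegand [HRW2, HRW3]. Theorem A is [HRW, Theorem 4.1], where it is also assumed that $p=p_1\cdots p_m$ and that the $p_iR^*$ are distinct primes of $R^*$. Since $p_iR=p_iR^*\cap R$, their hypothesis implies ours.

Their proof uses:

- a criterion equating the Noetherian property with flatness of a map into $R^*[1/x]$, imported from earlier work such as [HRW1];
- a theorem of Valabrega [V];
- an analysis of the extension of ideals of $B$ to $R^*$;
- a comparison of the localizations of $A$ and $B$;
- a separate computation showing that the $Q_i$ are not finitely generated.

Their four-dimensional result [HRW, Theorem 5.8] further uses a Jacobian criterion for flatness and the three-dimensional theorem.

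### What is new

We replace those five ingredients by one computation, Lemma 3. For a prime element $q$ of $R$ not associated to $x$, it shows that
$$B/qB\cong
\begin{cases}
A/qA&\text{if }q\nmid p,\\
R/qR+tF[t]_{(t)}&\text{if }q\mid p,
\end{cases}
\qquad F=\operatorname{Frac}(R/qR).$$
The spectrum, the dimension and the failure of finite generation are all read from this formula. The proof of Theorem A is complete in Sections 2 and 3.

Section 4 independently reproves the four-dimensional theorem and answers [HRW, Question 5.10].

The preliminaries in Section 2 are known from [HRW] and are proved here from scratch. The excellence argument is a variant of theirs. They also observed that $B/yB$ is a rank-two valuation ring when $p=y$ [HRW, Remarks 2.6], which is a special case of the formula above.

The comparison is with [HRW], the simplest earlier proof I know. I have not been able to check the full text of the monograph [HRW4], so the claims of novelty are to the best of my knowledge.

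### Standard facts used

Besides Nakayama's lemma and basic properties of Noetherian dimension and regular rings, we use the following.

- The completion of a Noetherian local ring $C$ at a proper ideal is faithfully flat over $C$. In particular, every ideal of $C$ is the contraction of its extension [M, §§7–8].
- A DVR of characteristic zero is excellent. Excellence passes to localizations of finitely generated algebras. An excellent domain has finite integral closure in every finite extension of its fraction field [S, Tags 07QW, 07QU, 07QV].
- In Section 4 only, we use Krull's intersection theorem, going-down for flat maps, and Cohen's theorem that a ring whose primes are finitely generated is Noetherian [M, Theorems 8.10, 9.5, 3.4].

## 2. Two preliminary lemmas

**Lemma 1.** Let $D=R\langle g\rangle$ and $U=\bigcup_nR[g_n]$.

(a) We have $D=U_{\mathfrak mU}$, and $R/x^nR=D/x^nD=R^*/x^nR^*$ for all $n$. Hence $D$ is local with maximal ideal $\mathfrak mD$, its $x$-adic completion is $R^*$, and its $\mathfrak mD$-adic completion is $k[[x,\mathbf y]]$.

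(b) For every $n$, the ring $D[1/x]$ is a localization of $R[g_n]$. Hence it is a regular Noetherian UFD.

(c) $D$ is a UFD in which $x$ is prime.

*Proof.* (a) By (1.1), $U=R+xU$. So $R/x^nR\to U/x^nU$ is surjective. It is injective because its composite with the map to $R^*/x^nR^*$ is an isomorphism. Thus $\mathfrak mU$ is a maximal ideal. It meets $R[g_n]$ in $(\mathfrak m,g_n)$, so $D=U_{\mathfrak mU}$. Localizing does not change the local ring $U/x^nU$.

(b) By (1.1), $U[1/x]=R[g_n][1/x]$.

(c) This is Nagata's classical argument. By (a), $x$ is prime in $D$. Consequently
$$wD[1/x]\cap D=wD\qquad\text{for all }w\in D\setminus xD.$$
Since $\bigcap_n x^nR^*=0$, each nonzero element of $D$ has the form $x^nw$ with $w\in D\setminus xD$. In $D[1/x]$, write $w$ as a unit times primes $\pi_1,\dots,\pi_r$, scaled by powers of $x$ to lie in $D\setminus xD$. The displayed identity shows that each $\pi_iD$ is prime and that $wD=\pi_1\cdots\pi_rD$. ∎

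**Lemma 2.** Let $\tau$ be a finite tuple in $xk[[x]]$, algebraically independent over $k(x)$. Then $V=k[x]_{(x)}\langle\tau\rangle$ is a DVR with $V/xV=k$, and
$$R\langle\tau\rangle=V[\mathbf y]_{(x,\mathbf y)}=R^*\cap K(\tau).$$
This ring is regular local of dimension $\dim R$, and $R^*$ is faithfully flat over it.

*Proof.* By Lemma 1 with $\mathbf y$ empty, $V$ is a local UFD with $V/xV=k$. Hence it is a DVR.

Both $E=R\langle\tau\rangle$ and $V[\mathbf y]_{(x,\mathbf y)}$ are the union of the rings $k[x,\tau_n,\mathbf y]_{(x,\tau_n,\mathbf y)}$. So $E$ is regular local of dimension $\dim R$, and its $x$-adic completion $R^*$ is faithfully flat over it. If $a,b\in E$ and $a/b\in R^*$, then $a\in bR^*\cap E=bE$. Thus $E=R^*\cap K(\tau)$. ∎

## 3. Proof of Theorem A

We use the notation of Theorem A. By Lemma 2, $A=R\langle\tau\rangle$ is regular local of dimension two.

**Lemma 3.** Let $q$ be a prime element of $R$ not associated to $x$.

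(i) If $q\nmid p$, then $qB$ is the unique prime of $B$ containing $q$ but not $x$.

(ii) If $q=p_i$, there are exactly two such primes, $p_iB\subsetneq Q_i$. Moreover, $Q_i$ is not finitely generated.

*Proof.* The ring $\bar R=R/qR$ is a one-dimensional local domain in which $x$ is a nonzero nonunit. So every nonzero element of $\bar R$ divides a power of $x$, and $F=\bar R[1/x]$ is its fraction field.

Reduce $\bigcup R[f_n]$ and $\bigcup R[\tau_n]$ modulo $q$. Since quotients commute with direct limits, we obtain
$$\bar U=\varinjlim\bar R[f_n],\qquad \bar U'=\varinjlim\bar R[\tau_n].$$
Each term is a polynomial ring in one variable over $\bar R$. The transition maps are linear substitutions with leading coefficient $x\ne0$, so they are injective. Thus $\bar U$ and $\bar U'$ are increasing unions of domains. By Lemma 1(a), their localizations at the maximal ideals generated by $\mathfrak m$ are $B/qB$ and $A/qA$.

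(i) The natural map $\bar U\to\bar U'$ sends $f_n$ to $p\tau_n$. It is injective because $p\ne0$ in $\bar R$. To see that it is surjective, write $x^N=ap$ in $\bar R$. Then (1.1) gives
$$\tau_n\in x^N\tau_{n+N}+\bar R=af_{n+N}+\bar R.$$
Hence $B/qB\cong A/qA$, a one-dimensional local domain. This proves (i).

(ii) Now $p=0$ in $\bar R$, so the relation $f_n=xf_{n+1}+c_{n+1}xp$ becomes $f_n=xf_{n+1}$. Writing $t$ for the image of $f_0$, we get
$$\bar U=\bigcup_n\bar R[t/x^n]=\bar R+tF[t].$$
Localizing inverts the polynomials whose constant term is a unit of $\bar R$. Therefore
$$B/qB=\bar R+M,\qquad M=tF[t]_{(t)}.$$
Inverting $x$ gives the DVR $F[t]_{(t)}$. So the primes of $B/qB$ not containing $x$ are $0$ and $M$.

The map $B/qB\to R^*/qR^*$ is injective on $\bar R$. It kills the elements $f_n=p\tau_n$, whose classes generate $M$. Its kernel $Q_i/qB$ is therefore $M$. Since $M=xM\neq0$, Nakayama's lemma shows that $M$, and hence $Q_i$, is not finitely generated. ∎

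*Proof of Theorem A.* By Lemma 1, $B$ is a local UFD with the stated maximal ideal and completion, and $B/xB=k[y]_{(y)}$. Let $P\ne\mathfrak n$ be a prime of $B$. There are three cases.

- If $x\in P$, then $P=xB$.
- If $P\cap R=0$, then $B_P$ is a localization of $K[f]$ by Lemma 1(b). So $P$ has height at most one and is principal.
- Otherwise $x\notin P$ and $P$ contains a prime element $q$ of $R$. By Lemma 3, $P$ is $qB$ or one of the $Q_i$.

Thus every prime other than $\mathfrak n,Q_1,\dots,Q_m$ is principal, and has height at most one because $B$ is a UFD. The $Q_i$ are pairwise incomparable, since $Q_i\cap R=p_iR$. It follows that
$$0\subset p_iB\subset Q_i\subset\mathfrak n
\qquad\text{and}\qquad
0\subset xB\subset\mathfrak n$$
are saturated chains, that $\operatorname{ht}Q_i=2$, and that $\dim B=3$. Together with Lemma 3(ii), this proves (1), (5), (6) and (7).

For nonmaximal $P$, the ring $B_P$ is either the DVR $B_{xB}$ or a localization of $B[1/x]$. So Lemma 1(b) gives (2). Statement (4) holds because $\mathfrak nA$ is the maximal ideal of $A$.

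Only the excellence assertions in (3) remain. By Lemma 2, $A=V[y]_{(x,y)}$ with $V$ a DVR, so $A$ is excellent in characteristic zero.

Suppose that $k$ is perfect of characteristic $\ell>0$ and that $A$ is excellent. Then $V=A/yA$ is excellent. Its integral closure $V^{1/\ell}$ in $k(x^{1/\ell},\tau^{1/\ell})$ is therefore finite over $V$, hence free of rank $\ell^2$. But Frobenius identifies $V^{1/\ell}/xV^{1/\ell}$ with $V/x^\ell V$, so this quotient has dimension $\ell$ over $k$. This is a contradiction. ∎

## 4. The four-dimensional example

**Theorem B.** Let $R=k[x,y,z]_{(x,y,z)}$, and let $\tau,\sigma\in xk[[x]]$ be algebraically independent over $k(x)$. Put
$$f=y\tau+z\sigma,\qquad B=R\langle f\rangle,\qquad Q=(y,z)R^*\cap B.$$

1. $B=R^*\cap K(f)$.
2. $B$ is a four-dimensional non-Noetherian local UFD with maximal ideal $\mathfrak n=(x,y,z)B$ and completion $k[[x,y,z]]$.
3. $B[1/x]$ is a regular Noetherian UFD, $B/xB$ is regular local of dimension two, and $B_P$ is regular local for each nonmaximal prime $P$.
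4. $Q$ is the unique prime of height three.
5. $Q=\bigcup_n(y,z,f_n)R[f_n]_{(\mathfrak m,f_n)}$. It is not finitely generated, and $QB_Q=(y,z,f)B_Q$.
6. Infinitely many height-two primes are not contained in $Q$. All such primes are contracted from $R^*$.
7. Between the height-one prime $zB$ and $Q$ lie infinitely many height-two primes that are contracted from $R^*$, and infinitely many that are not.
8. Every saturated chain of primes from $0$ to $\mathfrak n$ has length three or four, and both lengths occur.
9. Every height-one prime of $B$ is the contraction of a height-one prime of $R^*$.
10. $\operatorname{Spec}B$ is Noetherian.
11. **Every prime of $B$ other than $Q$ is finitely generated.**

Here "$P$ is contracted" means $PR^*\cap B=P$. Equivalently, a prime of $R^*$ lies over $P$.

Statements (1)–(10) are [HRW, Theorem 5.8], and (11) answers [HRW, Question 5.10]. It was known for primes not contained in $Q$, and for primes containing certain elements linear in $y$ or $z$ [HRW, Corollary 5.13, Theorem 5.14].

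We prove (5) and (11) first, because (11) makes the dimension theory easy.

### Proof of (5)

The ideal $(y,z,f_n)$ of $R[f_n]$ lies in $Q$. The quotient by it is $k[x]_{(x)}$, which embeds in $R^*/(y,z)R^*=k[[x]]$. Hence $Q\cap R[f_n]=(y,z,f_n)$. This gives the stated union and, using Lemma 1(b),
$$B/Q=k[x]_{(x)},\qquad B_Q=R[f]_{(y,z,f)}.$$
So $\operatorname{ht}Q=3$, and $QB_Q=(y,z,f)B_Q$ needs three generators. In particular $Q\ne(y,z)B$. On the other hand,
$$f_n\equiv xf_{n+1}\pmod{(y,z)R},\tag{4.1}$$
so $Q=(y,z)B+xQ$. By Nakayama's lemma, $Q$ is not finitely generated.

### Proof of (11)

We choose generators that work over two Noetherian rings and then patch the coefficients. The patching step is an elementary instance of a familiar gluing idea; compare [BL].

The ring $E=R\langle\tau,\sigma\rangle$ contains $B$ and is Noetherian by Lemma 2. Lemma 1(a) gives $B/x^nB=E/x^nE$ for all $n$. Therefore
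$$E+B[1/x]=E[1/x],\qquad E\cap B[1/x]=B.\tag{4.2}$$

Let $P\ne Q$ be a prime of $B$. If $x\in P$, then $P$ is finitely generated because $B/xB$ is Noetherian. So assume $x\notin P$.

The ideal $P$ is generated by $\bigcup_n(P\cap R[f_n])$. Since $E$ is Noetherian, we can choose $S=R[f_n]$ so that $\mathfrak p=P\cap S$ generates $PE$. By Lemma 1(b), $\mathfrak p$ also generates $PB[1/x]$. Let $u=(u_1,\dots,u_r)$ generate $\mathfrak p$. Call a vector $s$ a *relation* if $u\cdot s=0$.

**Claim.** Every relation in $E[1/x]^r$ is an $E[1/x]$-linear combination of relations in $S^r$.

By Lemma 1(b), $E[1/x]$ is a localization of
$$T=R[\tau_n,\sigma_n]\cong S[X,Y]/(\lambda),\qquad \lambda=yX+zY-f_n.$$
So it suffices to treat relations in $T^r$.

The prime ideal $\mathfrak pS[X,Y]$ does not contain $\lambda$. Otherwise $P$ would contain $y,z,f_n$, and hence $Q$, by (4.1) and $x\notin P$. But the only primes containing $Q$ are $Q$ and $\mathfrak n$.

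Lift a relation in $T^r$ to $v\in S[X,Y]^r$, so that $u\cdot v=\lambda w$ for some $w$. Primality gives $w\in\mathfrak pS[X,Y]$, say $w=u\cdot v'$. Then $v-\lambda v'$ is a relation over $S[X,Y]$ with the same image in $T^r$. Its coefficient vectors are relations in $S^r$. This proves the claim.

Now let $h\in P$. Write $h=u\cdot a=u\cdot b$ with $a\in E^r$ and $b\in B[1/x]^r$. By the claim and (4.2),
$$a-b=\sum_j(\alpha_j+\beta_j)s_j$$
with $\alpha_j\in E$, $\beta_j\in B[1/x]$ and relations $s_j\in S^r$. The vector
$$c=a-\sum_j\alpha_js_j=b+\sum_j\beta_js_j$$
has entries in $E\cap B[1/x]=B$, and $h=u\cdot c$. Thus $u_1,\dots,u_r$ generate $P$.

### The remaining statements

By (11) and Cohen's theorem:

> $(*)$ The ring $B_P$ is Noetherian for every prime $P\not\supseteq Q$, and $B/I$ is Noetherian for every ideal $I\not\subseteq Q$.

**(3).** By Lemma 1, only the case of a nonmaximal prime $P$ containing $x$ remains. Then $B_P$ is a Noetherian local domain by $(*)$, and $B_P/xB_P$ is regular. Hence $B_P$ is regular.

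**(2) and (4).** A prime strictly inside $Q$ has height at most two. Let $P\not\subseteq Q$ be a nonmaximal prime, and choose a prime element $w\in P\setminus Q$.

By $(*)$, $B/wB$ is Noetherian. Its dimension is two: this is clear if $wB=xB$, and otherwise it follows from $\dim B/(w,x)B=1$. Thus $\operatorname{ht}(P/wB)\le1$. Since $B_P$ is Noetherian, $\operatorname{ht}P\le2$.

So $Q$ is the only nonmaximal prime of height greater than two, and $\dim B=4$. The rest of (2) follows from Lemma 1 and (5).

**(6).** There are infinitely many primes strictly between $xB$ and $\mathfrak n$. They have height two and are not contained in $Q$. For any prime $P\not\subseteq Q$, Lemma 1(a) and Krull's intersection theorem in the Noetherian ring $B/P$ give
$$PR^*\cap B\subseteq\bigcap_n(P+x^nB)=P.$$

**(7).** The element $z$ is prime in the UFD $B$, because $z\in\mathfrak n\setminus\mathfrak n^2$. We use the same families of primes as [HRW].

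For $e\in\{1,2\}$ and $j\ge1$, the ideals $(z,y^e-x^jf)$ are distinct height-two primes of $R[1/x][f]$ inside $(y,z,f)$. By Lemma 1(b), they give distinct height-two primes
$$P_{e,j}=(z,y^e-x^jf)B[1/x]\cap B$$
between $zB$ and $Q$. In $R^*$ we have
$$y^e-x^jf\equiv y\,(y^{e-1}-x^j\tau)\pmod z.$$

For $e=1$ the second factor is a unit. So $P_{1,j}R^*\supseteq Q$, and $P_{1,j}$ is not contracted.

For $e=2$, the prime $(z,y-x^j\tau)R^*$ contains neither $x$ nor $y$. Its contraction therefore contains $P_{2,j}$ and is neither $Q$ nor $\mathfrak n$. That contraction has height at most two, so it equals $P_{2,j}$.

**(8).** Every height-one prime $wB$ lies in a height-two prime containing $x$, as one sees in the two-dimensional regular ring $B/xB$. So a saturated chain from $0$ to $\mathfrak n$ has length at least three, and at most $\dim B=4$. The chain $0\subset xB\subset(x,y)B\subset\mathfrak n$ is saturated of length three. Length four occurs because $\dim B=4$.

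**(9).** Let $w$ be a prime element of $B$. Choose a height-one prime $\mathfrak P$ of $R^*$ containing $w$, and put $P=\mathfrak P\cap B$. It suffices to show $\operatorname{ht}P\le1$.

If $x\in\mathfrak P$, then $\mathfrak P=xR^*$ and $P=xB$. Suppose $x\notin\mathfrak P$. Since $\mathfrak P$ cannot contain both $y$ and $z$, we may assume by symmetry that $y\notin\mathfrak P$. The maps
$$R[f]\longrightarrow R[f,\sigma][1/y]=R[\tau,\sigma][1/y]\longrightarrow E[1/xy]\longrightarrow R^*[1/xy]$$
are flat. Indeed, the first is a localized polynomial extension, the second is a localization, and the third is flat by Lemma 2. Since $B_P=R[f]_{P\cap R[f]}$, going-down gives $\operatorname{ht}P\le1$.

**(1).** Let $a/b\in R^*$ with $a,b\in B$ coprime. If a prime element $w$ divided $b$, then (9) would give $a\in wR^*\cap B=wB$. So $b$ is a unit.

**(10).** The space $\operatorname{Spec}B$ is the union of the Noetherian subspaces $\operatorname{Spec}(B/xB)$ and $\operatorname{Spec}B[1/x]$. ∎
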